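\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hK}{\widehat K}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\T}{^{\sf T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\del}{del}
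\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lcm}{lcm}

\title{On $\F$-Linear Isometries for Convolutional Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
The MacWilliams Equivalence Theorem for convolutional codes describes the weight-preserving isomorphisms that are $\F[z]$-linear.
We describe all those that are merely $\F$-linear, and single out the degree-preserving ones.
This answers a question of Gluesing-Luerssen.
Every such map is monomial.
On each infinite component of the code it is block diagonal with respect to a grouping of the coordinates that does not depend on the map, and the possible sequences of blocks are the walks in a finite graph.
It follows that $\F$-isometry of convolutional codes is decidable.
Two connected codes over the Laurent polynomials are $\F$-isometric if and only if they become $z$-monomially equivalent after blocking and, possibly, time reversal.

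\section{Introduction and Basic Notions}\label{S1}

By a theorem of MacWilliams~\cite{MacW}, a linear map between block codes over a finite field~$\F$ preserves the Hamming weight only if it permutes and rescales the coordinates.
Gluesing-Luerssen~\cite[Thm.~4.1]{GL} proved a counterpart for convolutional codes: a weight-preserving $\F[z]$-linear isomorphism permutes the coordinates and multiplies them by monomials $\alpha z^s$.

The weights of a code do not refer to its module structure, so it is natural to ask only for $\F$-linearity.
This admits new maps.
In \cite[Ex.~5.1]{GL} two codes that are not $z$-monomially equivalent are related by a map
\begin{equation}\label{e-tv}
   \sum_t v_tz^t\longmapsto\sum_t v_tM_tz^t,
\end{equation}
where the monomial matrices $M_t$ vary with~$t$.
Time-dependent automorphisms of convolutional codes go back to Piret~\cite[Ch.~8]{Pi}.
The problem of characterizing the $\F$-isometries, and the degree-preserving $\F$-isometries, is posed in \cite[Sec.~5]{GL}.

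The closest later work we know is by Ferrer, Gary and Hern\'andez~\cite{FGH}, who restate this problem as open.
They show that linear isometries between spaces of $\F$-valued functions are weighted composition operators under an additional hypothesis.
That hypothesis already fails for the code generated by $(1,1+z)$; see Remark~\ref{R-earlier}.
Gorla and Salizzoni~\cite[Sec.~2]{GoSa} characterize the isomorphisms that preserve the weights of truncated codewords, but their maps are $\F[z]$-linear.

In this paper we solve the problem for arbitrary convolutional codes, of equal or different lengths.
The first step, in Section~\ref{S3}, is short: every $\F$-isometry permutes and rescales the positions $(t,i)$, where $t$ is a time instant and $i$ a coordinate.
This contains \cite[Thm.~4.1]{GL}, but it says nothing about which permutations of this infinite set can occur.
They are determined in our main result, Theorem~\ref{T-main}.
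It is easiest to state for two codes of the same length whose two-sided versions do not split into subspaces with disjoint supports.
In that case the columns of the two codes can be delayed, once and for all, so that beyond a fixed initial segment \emph{every} $\F$-isometry has the form~\eqref{e-tv}.
The sequences $(M_t)$ that occur are the label sequences of walks in a finite, computable graph.

As a consequence, one can decide whether two codes are $\F$-isometric, and an isometry between infinite components can always be replaced by an eventually periodic one.
Examples in Section~\ref{S4} show that the bound on the period is attained and that the initial segment cannot be avoided.
In Section~\ref{S5} we treat two settings without an initial segment, namely delay-preserving maps and codes over the Laurent polynomials.

Our tools are collected in Section~\ref{S2}.
The main one is a harmonic function on a graph attached to the code, which serves as an intrinsic measure of time.
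This idea is borrowed from the harmonic placement of periodic graphs in crystallography~\cite{DO,KS}.
The state spaces we use are those of Forney and Trott~\cite{FT}, and the last argument of Section~\ref{S5} adapts the density of periodic points in group shifts, due to Kitchens~\cite{Ki}.

We end the introduction by fixing the terminology.
Throughout, $\F=\F_q$, $\cL=\F[z,z^{-1}]$ and $[n]=\{1,\ldots,n\}$.
For a set~$\Omega$ let $\F^{(\Omega)}$ be the space of finitely supported functions $v:\Omega\to\F$, called \emph{words}, and put $\wt(v)=|\supp v|$.
For a subspace $\cD\subseteq\F^{(\Omega)}$ let $\supp\cD$ be the union of the supports of its words, and for $K\subseteq\Omega$ put $\cD_K=\{v\in\cD\mid\supp v\subseteq K\}$.
An \emph{$\F$-isometry} is a weight-preserving $\F$-linear bijection between two such subspaces.
A map $\F^{(\Omega)}\to\F^{(\Omega')}$, $v\mapsto v'$, is \emph{monomial} if $v'(\sigma e)=c_ev(e)$ for a bijection $\sigma:\Omega\to\Omega'$ and scalars $c_e\in\F^*$.
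We use the block code theorem in the following form; see \cite[Thm.~3.4]{GL}.

\begin{theo}[MacWilliams]\label{T-block}
If two matrices $A,A'\in\F^{k\times N}$, of any rank, satisfy $\wt(uA)=\wt(uA')$ for all $u\in\F^k$, then $A'=AM$ for a monomial matrix~$M$.
\end{theo}

We identify $\cL^n$ with $\F^{(\Z\times[n])}$.
Thus $z$ acts on \emph{positions} by $z(t,i)=(t+1,i)$, and $\Z\times\{i\}$ is called the $i$th column.
For $v=\sum v_tz^t\ne0$, the \emph{delay} $\del v$ and the \emph{degree} $\deg v$ are the least and the largest~$t$ with $v_t\neq0$.
A \emph{$z$-monomial matrix} is a permutation matrix whose ones are replaced by elements $\alpha z^s$ with $\alpha\in\F^*$, $s\in\Z$.

As in~\cite{GL}, a \emph{convolutional code} is a module $\cC=\im G=\{uG\mid u\in\F[z]^k\}$, where the encoder $G\in\F[z]^{k\times n}$ is \emph{basic}, that is, has rank~$k$ at every point of the algebraic closure of~$\F$.
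Equivalently, $\cC=\{v\in\F[z]^n\mid vH\T=0\}$ for a polynomial matrix~$H$.
The \emph{two-sided code} is
\[
   \hC=\{uG\mid u\in\cL^k\}=\{v\in\cL^n\mid vH\T=0\},\qquad\text{so that}\quad\cC=\hC\cap\F[z]^n.
\]
We have $\del(uG)=\del u$.
Every code has a \emph{reduced} encoder, for which $\deg(uG)=\max_j(\deg u_j+\nu_j)$, where the $\nu_j$ are the row degrees~\cite{Fo}.
The sum of the $\nu_j$ is the \emph{degree} of the code.
When two codes $\cC,\cC'$ are compared, all objects belonging to the second one carry a prime.

\section{Components, Clocks and State Spaces}\label{S2}

We begin with the decomposition of a code that is familiar from matroid theory.

\begin{defi}
Let $\cD\subseteq\F^{(\Omega)}$ be a subspace.
A nonzero word of~$\cD$ is \emph{minimal} if its support does not properly contain that of another nonzero word of~$\cD$.
For $w\in\N\cup\{\infty\}$ let $\Gamma_w(\cD)$ be the graph on $\supp\cD$ in which two distinct vertices are adjacent if they lie in the support of a common minimal word of weight at most~$w$.
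The \emph{components} of~$\cD$ are the connected components of $\Gamma_\infty(\cD)$.
\end{defi}

\begin{lem}\label{L-comp}
Suppose $\cD$ is spanned by words of weight at most~$w$.
Then it is spanned by minimal words of weight at most~$w$, the graphs $\Gamma_w(\cD)$ and $\Gamma_\infty(\cD)$ have the same components~$K$, and $\cD=\bigoplus_K\cD_K$.
\end{lem}
\begin{proof}
The support of a word $v\ne0$ shrinks if we subtract a suitable minimal word supported in $\supp v$.
Hence $v$ is a sum of minimal words supported in $\supp v$.
This gives the first claim, and it shows that $\cD=\bigoplus\cD_K$, where $K$ runs over the components of $\Gamma_w(\cD)$.
A minimal word of any weight lies in one of these summands.
\end{proof}

From now on fix an integer $w$ that bounds the weights of the rows of the encoders of all codes being compared.
Put $\Gamma=\Gamma_w(\cC)$ and $\hG=\Gamma_w(\hC)$.
Let $\mu\geq0$ bound the degrees of the entries of~$H$.
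If $v+\tilde v\in\hC$ and $\deg v+\mu<\del\tilde v$, then $vH\T=\tilde vH\T=0$.
Therefore a minimal word~$v$ of weight at most~$w$ satisfies
\[
    \deg v-\del v\leq\beta:=(w-1)\mu .
\]
Up to shifts there are only finitely many such words, and they can be listed.
In particular, $\hG$ is locally finite and $z$ is an automorphism of it.
The minimal words of~$\cC$ are the minimal words of~$\hC$ that lie in~$\cC$, so $\Gamma$ is a subgraph of~$\hG$.
Call a vertex $(t,i)$ of~$\hG$ \emph{inner} if $t\geq\beta$.
An inner vertex belongs to~$\Gamma$ and has the same neighbors in~$\Gamma$ as in~$\hG$.

The shift permutes the components of~$\hC$.
A component that meets no column twice has at most~$n$ elements.
Any other component $\hK$ is fixed by a positive power of~$z$, and so is infinite.
The least $d>0$ with $z^d\hK=\hK$ is its \emph{period}.
It meets each column in at most one $z^d$-orbit, and the number~$\ell$ of its orbits is its \emph{length}.
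A column that meets~$\hK$ is covered by $d$ translates of~$\hK$, so there are finitely many infinite components.
All of this can be read off from the finite quotient of~$\hG$ by~$z$, with the edges labeled by time differences: $d$ is the greatest common divisor of the label sums along the closed walks in the relevant component of the quotient.
We call~$\cC$ \emph{connected} if $\Z\times[n]$ is a single component of~$\hC$.
In that case $d=1$ and $\ell=n$.

A function $f$ is \emph{harmonic at} a vertex~$e$ of~$\hG$ if $\Delta f(e):=\sum_{\tilde e\sim e}(f(\tilde e)-f(e))=0$.
If a harmonic function on a connected graph attains its maximum, then it is constant.
We refer to this as the maximum principle.

\begin{prop}\label{P-clock}
Let $\hK$ be an infinite component of~$\hC$ with period~$d$ and length~$\ell$.
One can compute a harmonic function $p:\hK\to\Q$ with $p(z^de)=p(e)+\ell$ for all~$e$.
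We call it a \emph{clock} of~$\hK$.
\end{prop}
\begin{proof}
Let $f$ be a function whose increments along directed edges are $z^d$-invariant.
Then $\Delta f$ is $z^d$-invariant.
Its sum over a set of orbit representatives is zero, because reversal permutes the orbits of directed edges and changes the sign of the increments.
On the $\ell$-dimensional space of $z^d$-invariant functions, the kernel of~$\Delta$ consists of the constants, by the maximum principle.
Hence the image of this space is the whole hyperplane of invariant functions with sum zero.
With $p_0(t,i)=\ell t/d$ we can thus solve $\Delta\theta=-\Delta p_0$ for an invariant~$\theta$, and $p=p_0+\theta$ is a clock.
\end{proof}

Fix a clock~$p$ and put $V_s=\{e\in\hK\mid p(e)\geq s\}$.
The values of~$p$ have a common denominator, and
\begin{equation}\label{e-count}
   \text{for every $s$, exactly $\ell$ vertices satisfy } s\leq p(e)<s+\ell.
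\end{equation}
Let $\Lambda>0$ bound the change of~$p$ along an edge.
Let $R$ bound the distance in~$\hG$ between any two vertices of~$\hK$ whose $p$-values differ by at most $\ell+\Lambda$.
Both constants can be computed, since there are finitely many such pairs modulo~$z^d$.
Put $S=(R+1)\Lambda$.
Then, for every~$s$,
\begin{equation}\label{e-path}
   \parbox{.82\textwidth}{any two vertices of $V_{s+S}$ are joined by a path inside $V_{s+\Lambda}$, which can be chosen of length at most $R$ if their $p$-values differ by at most $\ell+\Lambda$.}
\end{equation}
The second statement is immediate.
For the first one, apply $z^d$ repeatedly to the vertex with the smaller value until it is within~$\ell$ of the other one.

\begin{lem}\label{L-max}
Let $f:V_s\to\Q$ take at most $\kappa$ values and be harmonic at every vertex of $V_{s+\Lambda}$.
Then $f$ is constant on $V_{s+\kappa S}$.
\end{lem}
\begin{proof}
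The maxima $m_j$ of~$f$ on $V_{s+jS}$, $j=0,\ldots,\kappa$, are non-increasing, so $m_j=m_{j+1}$ for some $j<\kappa$.
Thus $m_j$ is attained in $V_{s+(j+1)S}$.
If $f=m_j$ at a vertex of $V_{s+jS+\Lambda}$, then $f=m_j$ at all its neighbors, because they lie in $V_{s+jS}$.
By~\eqref{e-path}, $f=m_j$ on all of $V_{s+(j+1)S}$.
\end{proof}

The components of the one-sided code are now easy to locate.

\begin{prop}\label{P-onesided}
Each infinite component $\hK$ of~$\hC$ contains exactly one infinite component~$K$ of~$\cC$, and there are no others.
The set $K\setminus V_s$ is finite for all~$s$, and $V_s\subseteq K$ for large~$s$.
The finite components of~$\cC$ are those finite components of~$\hC$ that consist of inner vertices, together with finitely many more, which can be listed.
\end{prop}
\begin{proof}
Every component of~$\cC$ lies in one of~$\hC$.
If $V_s$ consists of inner vertices, then $V_{s+S}$ lies in one component~$K$ of~$\cC$, by~\eqref{e-path}.
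For each~$x$, only finitely many positions $(t,i)\in\hK$ with $t\geq0$ lie outside~$V_x$.
A finite component of~$\hC$ consisting of inner vertices is a component of~$\cC$.
The other finite components of~$\hC$ extend over at most $(n-1)\beta$ time steps and contain a position with $t<\beta$, so only finitely many of them meet $\N_0\times[n]$.
What is left to be determined is thus a computable finite part of~$\Gamma$.
\end{proof}

We assign to~$K$ the period, length and clock of~$\hK$, and regard $K$ as a subgraph of~$\Gamma$.
A number~$s$ is \emph{admissible} for~$K$ if $V_s\subseteq K$ and $V_s$ consists of inner vertices.
This holds for all~$s$ beyond a computable bound.
From~\eqref{e-count} we get
\begin{equation}\label{e-growth}
    |\{e\in K\mid p(e)<x\}|=x+O(1)\qquad(x\to\infty).
\end{equation}

We turn to state spaces.
Let $\Omega$ be partitioned into finite, possibly empty, ordered blocks $\Omega_t$, $t\in\Z$.
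For a word~$v$ let $v^{(t)}$ be its restriction to~$\Omega_t$, and let $v^{<t}$ and $v^{\geq t}$ be its parts on the blocks with index less than~$t$ and at least~$t$.
For a subspace $\cD\subseteq\F^{(\Omega)}$ put $\cD^{<t}=\{v\in\cD\mid v=v^{<t}\}$, and define $\cD^{\geq t}$ likewise.
The \emph{state spaces} and \emph{branch spaces} of~$\cD$ are
\[
   X_t(\cD)=\cD/(\cD^{<t}+\cD^{\geq t}),\qquad
   B_t(\cD)=\{([v]_t,\,v^{(t)},\,[v]_{t+1})\mid v\in\cD\},
\]
where $[v]_t$ is the class of~$v$ in $X_t(\cD)$.
Note that $[v]_t=0$ if and only if $v^{<t}\in\cD$, or equivalently $v^{\geq t}\in\cD$.
Linear maps between state spaces will act on the right.
The next lemma is a version of the state space theorem of~\cite{FT}.

\begin{lem}\label{L-state}
Let $\cD\subseteq\F^{(\Omega)}$ and $\cD'\subseteq\F^{(\Omega')}$, where $|\Omega_t|=|\Omega'_t|$, and let $M_t$ be a monomial matrix of this size for each~$t$.
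The map $(v^{(t)})_t\mapsto(v^{(t)}M_t)_t$ carries $\cD$ onto~$\cD'$ if and only if there are isomorphisms $T_t:X_t(\cD)\to X_t(\cD')$ with
\[
    B_t(\cD)\,\diag(T_t,M_t,T_{t+1})=B_t(\cD')\quad\text{for all }t.
\]
\end{lem}
\begin{proof}
If the map carries $\cD$ onto $\cD'$, it also matches $\cD^{<t}$ and $\cD^{\geq t}$ with their counterparts, and so induces the~$T_t$.

For the converse it suffices to prove the following claim, for~$\cD$ and likewise for~$\cD'$.
A word $v$ lies in~$\cD$ if and only if there are $x_t\in X_t(\cD)$, almost all zero, with $(x_t,v^{(t)},x_{t+1})\in B_t(\cD)$ for all~$t$.
If $v\in\cD$, take $x_t=[v]_t$.
Now let such $x_t$ be given.
We show by induction on~$t$ that some $y\in\cD$ satisfies $y^{<t}=v^{<t}$ and $[y]_t=x_t$.
For very negative~$t$ take $y=0$.
Given $y$ for~$t$, let $\tilde y\in\cD$ realize the triple $(x_t,v^{(t)},x_{t+1})$.
Then $[y-\tilde y]_t=0$, so $\tilde y+(y-\tilde y)^{<t}$ lies in~$\cD$, and this word serves for $t+1$.
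For large~$t$ we have $x_t=0$, and hence $v=y^{<t}\in\cD$.
\end{proof}

Suppose that $\Omega$ is a union of components of~$\hC$, that $\cD=\hC_\Omega$, and that the blocks have size~$N$ and satisfy $\Omega_{t+1}=z^a\Omega_t$ as ordered sets, where $a\geq1$.
Then $z^a$ identifies all state spaces with one space~$X$, and all branch spaces with one space $B\subseteq X\times\F^N\times X$.
Only finitely many minimal words of weight at most~$w$ lie in neither $\cD^{<0}$ nor $\cD^{\geq1}$.
Their classes span~$X$ and their triples span~$B$, and the relations among them can be tested with~$H$.
So $X$ and $B$ are finite and computable.

\begin{defi}\label{D-graph}
Let $(X,B)$ and $(X',B')$ be two such pairs with the same~$N$.
Their \emph{isometry graph} has as vertices the isomorphisms $X\to X'$.
It has an edge $T\xrightarrow{M}\tilde T$ for each monomial matrix $M\in GL_N(\F)$ with $B\diag(T,M,\tilde T)=B'$.
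\end{defi}

If this graph is not empty, it has $|GL_\delta(\F)|$ vertices, where $\delta=\dim X$.

\section{$\F$-Isometries and Monomial Maps}\label{S3}

Our first result needs no assumption on the codes.

\begin{theo}\label{T-ext}
Let $V$ be an $\F$-vector space, and let $f:V\to\F^{(\Omega)}$ and $f':V\to\F^{(\Omega')}$ be linear maps with $\wt f(u)=\wt f'(u)$ for all $u\in V$.
Then $f'$ is the composition of~$f$ with a monomial map $\F^{(\supp f(V))}\to\F^{(\supp f'(V))}$.
In particular, every $\F$-isometry $\cD\to\cD'$ is the restriction of a monomial map $\F^{(\supp\cD)}\to\F^{(\supp\cD')}$.
\end{theo}
\begin{proof}
Let $\lambda_e$ and $\lambda'_{e'}$ be the coordinate functionals of $f$ and~$f'$.
It suffices to show that, for every functional $\lambda\neq0$ on~$V$, the sets
\[
   E=\{e\mid\lambda_e\in\F^*\lambda\}\quad\text{and}\quad E'=\{e'\mid\lambda'_{e'}\in\F^*\lambda\}
\]
have the same size.
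Pick $u$ with $\lambda(u)\neq0$.
Let $W$ be the finite-dimensional space spanned by $\lambda$, the $\lambda_e$ with $e\in\supp f(u)$, and the $\lambda'_{e'}$ with $e'\in\supp f'(u)$.
Choose a finite-dimensional subspace $U\subseteq V$ containing~$u$ such that restriction to~$U$ is injective on~$W$.
If $\lambda_e|_U\in\F^*\lambda|_U$, then $\lambda_e(u)\ne0$, so $\lambda_e\in W$ and therefore $e\in E$.
Thus $E=\{e\mid\lambda_e|_U\in\F^*\lambda|_U\}$, and similarly for~$E'$.
The spaces $f(U)$ and $f'(U)$ have finite supports.
After padding with zeros, Theorem~\ref{T-block} applies to $f|_U$ and $f'|_U$ and gives $|E|=|E'|$.
\end{proof}

We say that the bijection $\sigma:\supp\cD\to\supp\cD'$ of such a monomial map \emph{underlies} the isometry.
Monomial maps preserve weights and minimality.
Hence $\sigma$ is a graph isomorphism $\Gamma_w(\cD)\to\Gamma_w(\cD')$ for every~$w$.

\begin{rem}\label{R-earlier}
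(1) Let $G,G'\in\F[z]^{k\times n}$ satisfy $\wt(uG)=\wt(uG')$ for all $u\in\F[z]^k$.
Divide the nonzero columns by powers of~$z$ so that their constant terms are nonzero.
Then the coordinate functional at a position $(t,i)$ of a nonzero column involves the coefficient $u_t$ and no later one, so the bijection of Theorem~\ref{T-ext} preserves~$t$.
For large~$t$ this functional lists the entire $i$th column.
Hence the columns of the two matrices agree up to order and scalars, and we recover \cite[Thm.~4.1]{GL}.

(2) The hypothesis in~\cite{FGH} includes the following requirement.
If $D_1,D_2$ are disjoint supports of words and $v$ is a word, then some word supported in $\supp v$ agrees with~$v$ on~$D_1$ and vanishes on~$D_2$.
For $G=(1,1+z)$, the choice $v=zG$, $D_1=\supp G$, $D_2=\supp z^2G$ would give a nonzero word of weight at most~$2$ in $\im G$.
There is no such word.
\end{rem}

Degrees and delays can be expressed through positions as well.
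Let $\cC=\im G$, where $G=(G_{ji})$ is reduced with row degrees~$\nu_j$, and let $\tau_i$ be the delay of the $i$th column of~$G$.
For $(t,i)\in\supp\cC$ put
\[
  \varepsilon(t,i)=\min\{t+\nu_j-l\mid l\leq t,\ z^l\text{ occurs in }G_{ji}\},\qquad \eta(t,i)=t-\tau_i,
\]
where the minimum is taken over $j$ and~$l$.

\begin{prop}\label{P-degree}
Every nonzero $v\in\cC$ satisfies $\deg v=\max_{e\in\supp v}\varepsilon(e)$ and $\del v=\min_{e\in\supp v}\eta(e)$.
An $\F$-isometry $\cC\to\cC'$ with underlying bijection~$\sigma$ preserves degrees if and only if $\varepsilon'\circ\sigma=\varepsilon$.
It preserves delays if and only if $\eta'\circ\sigma=\eta$.
\end{prop}
\begin{proof}
Let $g_j$ be the rows of~$G$.
The words of degree at most~$s$ are spanned by the $z^lg_j$ with $0\leq l\leq s-\nu_j$, and those of delay at least~$s$ by the $z^lg_j$ with $l\geq s$.
Therefore
\[
  \varepsilon(e)=\min\{\deg v\mid v\in\cC,\ v(e)\ne0\},\qquad \eta(e)=\max\{\del v\mid v\in\cC,\ v(e)\neq0\}.
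\]
This proves both ``only if'' statements.
It also shows that $\varepsilon\leq\deg v$ and $\eta\geq\del v$ on $\supp v$.
Since $\eta(t,i)\leq t\leq\varepsilon(t,i)$, equality holds at the last and at the first positions of~$v$, respectively.
This gives the two formulas, and they imply the ``if'' statements.
\end{proof}

An $\F$-isometry need not respect the time index~$t$.
We now show that it must respect the clocks, from a point on that does not depend on the isometry.

\begin{prop}\label{P-rigid}
Let $K$ and $K'$ be infinite components of $\cC$ and~$\cC'$.
One can compute a number~$s_0$ with the following property.
For every graph isomorphism $\sigma:K\to K'$ there is $b\in\Q$ such that $p'(\sigma e)=p(e)+b$ for all $e\in V_{s_0}$, and $\sigma(V_s)=V'_{s+b}$ for all $s\geq s_0$.
\end{prop}
\begin{proof}
\emph{Step 1. For each $e'\in K'$ one can compute a finite subset of~$K$ that contains $\sigma^{-1}(e')$ for all~$\sigma$, and similarly with $K$ and $K'$ interchanged.}

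In either graph, say that a vertex \emph{cuts off} the vertices in the ball of radius~$R$ around it, as well as those in the finite components of the complement of that ball.
The number of vertices cut off is preserved by~$\sigma$.
Choose an admissible $s'$ such that $V'_{s'}$ misses the ball around~$e'$.
By~\eqref{e-path}, the set $V'_{s'+S'}$ lies in an infinite component of the complement.
Hence $e'$, and with it $e=\sigma^{-1}(e')$, cuts off at most $c=|K'\setminus V'_{s'+S'}|$ vertices.

Fix an admissible~$s$ for~$K$ and suppose that $e\in V_{s+S}$.
By~\eqref{e-path}, the ball around~$e$ contains all vertices with $p$-value in $[p(e),p(e)+\Lambda]$.
No edge jumps over this interval, so $e$ cuts off every vertex of~$K$ with a smaller $p$-value.
Thus either $p(e)<s+S$, or at most $c$ vertices of~$K$ have a $p$-value below $p(e)$.
This confines $e$ to a computable finite set.

\emph{Step 2. The function $h=p'\circ\sigma$ is eventually an affine function of~$p$.}

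Only finitely many vertices of~$K'$ are not inner.
By Step~1 we can compute an admissible~$s$ such that $\sigma(V_s)$ consists of inner vertices for all~$\sigma$.
For $e\in V_s$, the map $\sigma$ then takes the neighbors of~$e$ in~$\hG$ onto the neighbors of $\sigma e$ in~$\hG'$.
So $h$ is harmonic at every vertex of~$V_s$, and the same is true of
\[
    g(e)=h(z^de)-h(e).
\]
By~\eqref{e-path} we have $|g|\leq R\Lambda'$ on $V_{s+S}$.
As the values of~$p'$ have a common denominator, $g$ takes at most $\kappa$ values there, with $\kappa$ computable and independent of~$\sigma$.
By Lemma~\ref{L-max}, $g$ equals a constant~$\gamma$ on $V_{s_1}$, where $s_1=s+(\kappa+1)S$.
Therefore $h-(\gamma/\ell)p$ agrees on $V_{s_1}$ with a $z^d$-invariant function on~$\hK$.
This function is harmonic at all vertices with large $p$-value, hence everywhere.
By the maximum principle it is a constant~$b$.
Thus $h=(\gamma/\ell)p+b$ on~$V_{s_1}$.

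\emph{Step 3. Conclusion.}

Since $\sigma$ is bijective, \eqref{e-growth} for~$K'$ gives $|\{e\in K\mid h(e)<x\}|=x+O(1)$.
Finiteness of this set forces $\gamma>0$.
Then \eqref{e-growth} for~$K$ shows that its size is $\ell x/\gamma+O(1)$, so $\gamma=\ell$.

By Step~1 there is a computable $x_0$ with $|h|\leq x_0$ on the finite set $K\setminus V_{s_1+\ell}$.
This set meets $V_{s_1}$, so $|b|$ has a computable bound as well.
Choose $s_0\geq s_1$ such that, for all $b$ within this bound, $s_0+b$ exceeds~$x_0$ and is admissible for~$K'$.
For $s\geq s_0$, a vertex $e\in K$ then satisfies $h(e)\geq s+b$ if and only if $e\in V_s$.
Hence $\sigma(V_s)=V'_{s+b}$.
\end{proof}

\section{A MacWilliams Equivalence Theorem for $\F$-Isometries}\label{S4}

We can now describe all $\F$-isometries between two convolutional codes.
The proof is followed by some consequences and by examples that mark the limits of the result.

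\begin{theo}\label{T-main}
Let $\cC\subseteq\F[z]^n$ and $\cC'\subseteq\F[z]^{n'}$ be convolutional codes.
\begin{enumerate}
\item The $\F$-isometries $\cC\to\cC'$ are exactly the direct sums of $\F$-isometries $\cC_K\to\cC'_{\pi(K)}$, where $\pi$ is a bijection from the components of~$\cC$ to those of~$\cC'$.
Necessarily $|K|=|\pi(K)|$, and for finite~$K$ the summand is given by a monomial matrix.
\item Let $K,K'$ be infinite components with periods $d,d'$ and lengths $\ell,\ell'$.
Put
\[
   N=\lcm(\ell,\ell'),\qquad a=dN/\ell,\qquad a'=d'N/\ell'.
\]
There is an algorithm that either finds that $\cC_K$ and $\cC'_{K'}$ are not $\F$-isometric, or returns
\begin{itemize}
\item partitions $K=K_{-1}\cup K_0\cup K_1\cup\cdots$ and $K'=K'_{-1}\cup K'_0\cup K'_1\cup\cdots$ into finite ordered blocks, with $|K_{-1}|=|K'_{-1}|$ and, for $t\geq0$,
\[
    |K_t|=|K'_t|=N,\qquad K_{t+1}=z^aK_t,\qquad K'_{t+1}=z^{a'}K'_t,
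\]
\item an isometry graph~$\cG$, and a finite set~$\cI$ of pairs consisting of a monomial matrix of size $|K_{-1}|$ and a vertex of~$\cG$,
\end{itemize}
such that the $\F$-isometries $\cC_K\to\cC'_{K'}$ are exactly the maps
\begin{equation}\label{e-form}
   (v^{(-1)},v^{(0)},v^{(1)},\ldots)\longmapsto(v^{(-1)}M_{-1},\,v^{(0)}M_0,\,v^{(1)}M_1,\ldots),
\end{equation}
where $(M_{-1},T_0)\in\cI$ and $T_0\xrightarrow{M_0}T_1\xrightarrow{M_1}T_2\to\cdots$ is an infinite walk in~$\cG$.
\end{enumerate}
\end{theo}

One pair of partitions thus serves for all isometries, although there may be uncountably many of them.
The degree-preserving isometries are those for which the permutations in the monomial matrices match the values of $\varepsilon$ and~$\varepsilon'$, by Proposition~\ref{P-degree}.

\begin{proof}
(a) By Theorem~\ref{T-ext}, an $\F$-isometry is monomial and its underlying bijection maps components onto components.
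Together with Lemma~\ref{L-comp} this gives the stated form.
Conversely, a direct sum of isometries on disjoint supports is an isometry.

(b) We first construct the partitions.
Choose $s'_0$ such that $s'_0-\Lambda'$ is admissible for~$K'$.
With $s_0$ from Proposition~\ref{P-rigid}, choose $s\geq s_0$ such that $s-\Lambda$ is admissible for~$K$ and $|K\setminus V_s|>|K'\setminus V'_{s'_0}|$.
The bijection~$\sigma$ underlying an $\F$-isometry $\cC_K\to\cC'_{K'}$ is a graph isomorphism $K\to K'$.
Hence $\sigma(V_s)=V'_{s+b}$ for some~$b$, and $s'=s+b$ satisfies
\begin{equation}\label{e-sprime}
    s'>s'_0\quad\text{and}\quad|K'\setminus V'_{s'}|=|K\setminus V_s|.
\end{equation}
If no number $s'$ satisfies~\eqref{e-sprime}, then there is no isometry and we stop.
Otherwise fix such an~$s'$ and put
\[
    K_{-1}=K\setminus V_s,\qquad K_t=V_{s+tN}\setminus V_{s+(t+1)N}\quad(t\geq0).
\]
Define the blocks of~$K'$ in the same way from~$s'$.
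The shifts $z^a$ and $z^{a'}$ raise the respective clocks by~$N$, and we use them to transport orderings of $K_0$ and $K'_0$ to the later blocks.
By~\eqref{e-count} the blocks have the stated sizes.

For any $\sigma$ as above, $V'_{s+b}$ and $V'_{s'}$ are nested subsets of~$K'$ whose complements have the same finite size.
So they are equal.
Applying $z^{ta'}$ we obtain
\[
   \sigma(V_{s+tN})=V'_{s+b+tN}=V'_{s'+tN}\quad\text{for all }t\geq0.
\]
Hence $\sigma(K_t)=K'_t$ for all $t\geq-1$, and every $\F$-isometry has the form~\eqref{e-form} with monomial matrices~$M_t$.

It remains to decide which sequences $(M_t)$ occur.
Give $\cD=\cC_K$ the blocks~$K_t$, with empty blocks for $t<-1$.
Give $\hD=\hC_{\hK}$ the blocks $V_{s+tN}\setminus V_{s+(t+1)N}$, $t\in\Z$, and let $(X,B)$ be its state and branch space.
A minimal word of~$\hD$ of weight at most~$w$ whose support meets~$V_s$ is supported in $V_{s-\Lambda}\subseteq K$, and so lies in~$\cD$.
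By Lemma~\ref{L-comp} it follows that
\begin{equation}\label{e-sum}
   \hD=\cD+\hD^{<0}.
\end{equation}
Moreover, for $v\in\cD$ and $t\geq0$ we have $v^{\geq t}\in\hD$ if and only if $v^{\geq t}\in\cD$.
These two facts show that, for $t\geq0$, the inclusion $\cD\subseteq\hD$ induces an isomorphism $X_t(\cD)\to X$, and that $B_t(\cD)$ becomes~$B$.
For $t\leq-1$ we have $X_t(\cD)=0$.
The only further nonzero branch space is
\[
    B_{\rm in}=\{(v^{(-1)},[v]_0)\mid v\in\cD\}.
\]
It is spanned by the pairs belonging to the finitely many minimal words of~$\cD$ of weight at most~$w$ whose supports meet~$K_{-1}$, so it is computable.

The same holds for $\cC'_{K'}$.
Let $\cG$ be the isometry graph of $(X,B)$ and $(X',B')$, and let $\cI$ consist of the pairs $(M,T)$ with $B_{\rm in}\diag(M,T)=B'_{\rm in}$.
By Lemma~\ref{L-state}, the map~\eqref{e-form} carries $\cC_K$ onto $\cC'_{K'}$ exactly under the stated condition.
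\end{proof}

For connected codes of equal length, the theorem says that maps of type~\eqref{e-tv} are essentially the only ones.

\begin{cor}\label{C-conn}
Let $\cC,\cC'\subseteq\F[z]^n$ be connected.
There are an integer $t_0$ and diagonal $z$-monomial matrices $Z,Z'$, depending only on the two codes, such that every $\F$-isometry $\varphi:\cC\to\cC'$ satisfies
\[
    \varphi(v)=\Psi(vZ)Z'\quad\text{for all $v\in\cC$ with }\del v\geq t_0,
\]
where $\Psi$ is a map of the form~\eqref{e-tv}.
\end{cor}
\begin{proof}
Each code has exactly one infinite component.
We have $N=n$ and $a=a'=1$, and $K_0$ contains exactly one position $(c_i,i)$ from each column.
Take $Z=\diag(z^{-c_i})$, $Z'=\diag(z^{c'_i})$ and $t_0=\max_i c_i$.
\end{proof}

\begin{cor}\label{C-dec}
\begin{enumerate}
\item In Theorem~\ref{T-main}(b) let $\varphi:\cC_K\to\cC'_{K'}$ be an $\F$-isometry, and let $\delta=\dim X$.
For every finite set of words there are an $\F$-isometry~$\psi$ that agrees with~$\varphi$ on this set and an integer $1\leq r\leq|GL_\delta(\F)|$ such that
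\[
    \psi(z^{ra}v)=z^{ra'}\psi(v)\quad\text{for all $v\in\cC_K$ of sufficiently large delay.}
\]
\item It is decidable whether two convolutional codes, given by encoders, are $\F$-isometric.
\end{enumerate}
\end{cor}
\begin{proof}
(a) Let the given words be supported in the blocks with index less than $t_0\geq0$.
In a walk describing~$\varphi$ we have $T_{t_1}=T_{t_1+r}$ for some $t_1\geq t_0$ and $1\leq r\leq|GL_\delta(\F)|$.
Follow the walk up to $T_{t_1}$, and then repeat this closed piece forever.

(b) By Proposition~\ref{P-onesided}, the finite components of a code carry finitely many block codes up to monomial equivalence, and the multiplicity of each, finite or infinite, can be computed.
These data must agree for the two codes.
In addition, the finitely many infinite components must admit a matching into isometric pairs.
Such a pair is isometric if and only if the algorithm of Theorem~\ref{T-main}(b) returns a graph in which a cycle can be reached from a vertex occurring in~$\cI$.
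By Theorem~\ref{T-main}(a), these conditions are also sufficient.
\end{proof}

The first example shows that the bound on the period can be attained.

\begin{exa}\label{E-period}
Let $\alpha$ generate $\F^*$, and put $G=(1,1+z)$ and $G'=(1,1+\alpha z)$.
The words of weight~$3$ in $\im G$ are the nonzero scalar multiples of the $z^tG$, and likewise for~$G'$.
So an $\F$-isometry $\varphi:\im G\to\im G'$ satisfies $\varphi(z^tG)=c_tz^{\pi(t)}G'$ for a permutation $\pi$ of~$\N_0$.
The supports of $z^tG$ and $z^sG$ meet if and only if $|t-s|\leq1$, and the same holds for~$G'$.
Hence $\pi$ is the identity.
The word $(z^t+\gamma z^{t+1})G$ has weight~$4$ exactly for $\gamma=-1$, whereas for~$G'$ this happens exactly for $\gamma=-\alpha$.
Thus $c_{t+1}=\alpha c_t$, and the $\F$-isometries are the maps $v(z)\mapsto c\,v(\alpha z)$ with $c\in\F^*$.
Their least period is $q-1$.

For $w=3$ a clock is given by $p(t,1)=2t$ and $p(t,2)=2t-1$.
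Each cut between two of its values is crossed by exactly one of the words $z^tG$.
So $\delta=1$, and the period equals $|GL_\delta(\F)|$.
\end{exa}

Most isometries may fail to be eventually periodic.

\begin{exa}
The encoder
\[
   G=\begin{pmatrix}1&0&1+z\\0&1&1+z\end{pmatrix}
\]
generates a connected code, because its rows are minimal words whose shifts link all positions.
Interchanging the first two coordinates at an arbitrary set of time instants is an $\F$-isometry of this code onto itself.
Different sets give different maps, so there are uncountably many.
\end{exa}

The next example shows that the words ``of sufficiently large delay'' cannot be removed from Corollary~\ref{C-dec}(a), whichever isometry and period one chooses.

\begin{exa}\label{E-initial}
Let $\F=\F_2$, and let $\cC,\cC'\subseteq\F[z]^4$ have the parity check matrices
\[
    H=(1+z,\ 1+z,\ 1,\ z),\qquad H'=(1+z,\ z+z^2,\ 1,\ 1).
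\]
Label the position $(t,i)$ by $z^t$ times the $i$th entry of the parity check matrix.
A word is then a finite set of positions whose labels add up to zero.
In both one-sided codes the labels $z^t$ and $z^t(1+z)$ with $t\geq1$ occur twice.
In~$\cC$ the label $1$ occurs once and $1+z$ twice, and in~$\cC'$ it is the other way round.
The $\F$-linear automorphism of $\F[z]$ that maps $1$ to $1+z$ and fixes all other $z^t$ takes the first family of labels to the second.
Hence $\cC$ and $\cC'$ are $\F$-isometric.

Suppose an $\F$-isometry satisfies $\varphi(z^av)=z^{a'}\varphi(v)$ for all $v\in\cC$ and some $a,a'\geq1$.
Then $v\mapsto z^{-ja'}\varphi(z^{ja}v)$, with $j$ large, extends it to an $\F$-isometry $\hC\to\hC'$.
The bijection~$\sigma$ underlying this extension maps $\supp\cC=\N_0\times[4]$ onto $\supp\cC'=\N_0\times[4]$.

In the two-sided codes every label occurs twice, and the words of weight~$2$ are the pairs with equal labels.
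Exactly one such pair has one position inside $\N_0\times[4]$ and one outside.
Its label is $1$ for~$\hC$ and $1+z$ for~$\hC'$, and $\sigma$ must match these two pairs.
But the words of weight~$3$ are those with labels $z^t,\,z^{t+1},\,z^t(1+z)$.
A position labeled~$1$ therefore lies in eight of them, and a position labeled $1+z$ in four.
This is a contradiction.
\end{exa}

Finally, the encoders have to be basic in Theorem~\ref{T-main}(b).
The module $(1+z)\F_2[z]$ consists of all words of even weight, so every permutation of~$\N_0$ induces an $\F$-isometry of it.

\section{Other Settings}\label{S5}

In this section we consider two situations in which the initial segment disappears and periodicity becomes exact.
The first is that of delay-preserving maps, which include all $\F[z]$-linear isometries~\cite[Sec.~3]{GL}.

Delete the zero columns of an encoder and divide each remaining column by the largest possible power of~$z$.
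The resulting matrix~$\tilde G$ is again basic, and $uG\mapsto u\tilde G$ is a delay-preserving isometry.
For the study of delay-preserving maps we may therefore assume that the codes are \emph{normalized}, meaning that every column of the encoder has a nonzero constant term.

\begin{theo}\label{T-delay}
Let $\cC,\cC'$ be normalized convolutional codes, and let $\cC$ have degree~$\delta$.
The delay-preserving $\F$-isometries $\cC\to\cC'$ are exactly the maps~\eqref{e-tv} that carry $\cC$ onto~$\cC'$.
If there is one, say~$\varphi$, then there is also one, say~$\psi$, that is $\F[z^r]$-linear for some $1\leq r\leq|GL_\delta(\F)|$.
If $\varphi$ preserves degrees, then $\psi$ can be chosen to do so too.
\end{theo}

No connectedness is required here, and Example~\ref{E-period} attains the bound.

\begin{proof}
For both codes the support consists of all positions with $t\geq0$, and $\eta(t,i)=t$.
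So the first claim follows from Theorem~\ref{T-ext} and Proposition~\ref{P-degree}.
In particular, the lengths agree if $\varphi$ exists.

Use the blocks $\{t\}\times[n]$, and let $m$ bound the row degrees of reduced encoders of both codes.
Exactly $\nu_j$ shifts of the $j$th row cross a given cut, so the state space of~$\hC$ has dimension at most~$\delta$.
We have $\hC=\cC+\hC^{<m}$.
As in the argument following~\eqref{e-sum}, the state and branch spaces of $\cC$ and~$\hC$ agree for $t\geq m$, and the same holds for~$\cC'$.
By Lemma~\ref{L-state}, the matrices $M_t$ of~$\varphi$ with $t\geq m$ label an infinite walk in the isometry graph of $\hC$ and~$\hC'$.
This walk contains a cycle of length $r\leq|GL_\delta(\F)|$.
Repeating the cycle in both directions gives an $r$-periodic map~$\psi$ of the form~\eqref{e-tv} from $\hC$ onto~$\hC'$.
It preserves time, so it carries $\cC$ onto~$\cC'$.

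For $t\geq m$ we have $\varepsilon(t,i)=t+\varepsilon_i$ with constants~$\varepsilon_i$, and likewise for~$\cC'$.
If $\varphi$ preserves degrees, then each $M_t$ with $t\geq m$ matches the $\varepsilon_i$ with the $\varepsilon'_i$.
By Proposition~\ref{P-degree}, $\psi$ then preserves the degree of all words of delay at least~$m$.
Since it commutes with~$z^r$, it preserves all degrees.
\end{proof}

The second situation is that of two-sided codes.
These consist of the finite-weight words of the codes over $\F(z)$ and $\F(\!(z)\!)$ considered in \cite[Sec.~5]{GL}.
We restrict ourselves to connected codes.
The general case reduces to this one as in Theorem~\ref{T-main}(a), because an infinite component of period~$d$ carries a connected code once $z^d$ is renamed~$z$.

For $a\geq1$ the \emph{blocked code} $\hC^{[a]}\subseteq\cL^{an}$ is the image of~$\hC$ under
\[
   \sum_tv_tz^t\longmapsto\sum_t(v_{at},v_{at+1},\ldots,v_{at+a-1})z^t,
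\]
and \emph{time reversal} is the map $v(z)\mapsto v(z^{-1})$.
Call an $\F$-isometry $\hC\to\hC'$ \emph{periodic} if, possibly after time reversal of~$\hC'$, it is given by a $z$-monomial matrix between two blocked codes.

\begin{theo}\label{T-two}
Let $\cC\subseteq\F[z]^n$ and $\cC'\subseteq\F[z]^{n'}$ be connected, with clocks $p,p'$, and put $N=\lcm(n,n')$.
Let $\delta$ be the dimension of the state space of~$\hC$ for the blocks $\Omega_t=V_{tN}\setminus V_{(t+1)N}$.
\begin{enumerate}
\item The bijection $\sigma$ underlying an $\F$-isometry $\hC\to\hC'$ satisfies $p'\circ\sigma=\pm p+b$ for a constant~$b$.
\item The codes $\hC$ and $\hC'$ are $\F$-isometric if and only if, possibly after time reversal of~$\hC'$, the blocked codes $\hC^{[rN/n]}$ and $\hC'^{\,[rN/n']}$ are related by a $z$-monomial matrix for some $1\leq r\leq|GL_\delta(\F)|$.
\item Every $\F$-isometry $\hC\to\hC'$ agrees with a periodic one on any given finite set of words.
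\end{enumerate}
\end{theo}
\begin{proof}
(a) Now $\sigma$ is an isomorphism $\hG\to\hG'$, so $h=p'\circ\sigma$ is harmonic everywhere.
The harmonic function $h(ze)-h(e)$ is bounded by $R\Lambda'$ in absolute value and thus takes finitely many values.
Hence it is a constant~$\gamma$.
Then $h-(\gamma/n)p$ is harmonic and $z$-invariant, so it is a constant~$b$.
Counting the vertices with $|h|<x$ by means of~\eqref{e-count}, on both sides of~$\sigma$, gives $|\gamma|=n$.

(b) Blocking, time reversal and $z$-monomial matrices preserve weights, so the condition is sufficient.
Conversely, let $\varphi$ be an $\F$-isometry.
The function $(t,i)\mapsto-p'(-t,i)$ is a clock of the reversed code, so we may assume that the sign in~(a) is positive.
Then $\sigma$ maps $\Omega_t$ onto $\Omega'_t=V'_{b+tN}\setminus V'_{b+(t+1)N}$.
By Lemma~\ref{L-state}, $\varphi$ is described by a bi-infinite walk in the isometry graph~$\cG$ for these blocks, and every such walk describes an $\F$-isometry.
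A closed walk of length~$r$, repeated in both directions, yields a monomial map $\psi:\cL^n\to\cL^{n'}$ with
\[
   \psi(\hC)=\hC'\quad\text{and}\quad\psi(z^{rN/n}v)=z^{rN/n'}\psi(v).
\]
After blocking, $\psi$ is a monomial map of $\cL^{rN}$ that commutes with~$z$, that is, a $z$-monomial matrix.
Since $\cG$ has an infinite walk, it has a cycle of length at most $|GL_\delta(\F)|$.

(c) Keep the notation of~(b).
It suffices to show that every finite piece of a bi-infinite walk in~$\cG$ is part of a closed walk.
Let $\cG_0$ consist of the vertices and edges that lie on bi-infinite walks.
Since walks can be shifted, each of these occurs at any prescribed index of some bi-infinite walk.

The bi-infinite walks in the isometry graph of $(X,B)$ with itself form a group under termwise composition.
This group acts transitively on the bi-infinite walks in~$\cG$, again by termwise composition.
An element of the group whose vertex at index~$0$ is~$U$ maps the edges of~$\cG_0$ leaving~$T$ injectively to those leaving~$UT$.
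It does the same for the entering edges.
By transitivity, all vertices of~$\cG_0$ have the same out-degree, and all have the same in-degree.
Counting edges shows that these two numbers are equal.
In a finite directed graph in which in-degree and out-degree agree at each vertex, every edge lies on a cycle.
Hence every finite walk in~$\cG_0$ can be closed up.
\end{proof}

Thus, for connected two-sided codes, $\F$-isometry is $z$-monomial equivalence up to blocking and time reversal, and the $\F$-isometries are the pointwise limits of the corresponding maps.
We have made no attempt to obtain an efficient algorithm in Corollary~\ref{C-dec}(b).
The other question raised in~\cite{GL}, on strong isometries that preserve the weight adjacency matrix, is not addressed here.

\end{document}
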